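\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{The Exact Order of Local Moments of Weyl Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constant factors, the $L^p$ moments of quartic Weyl sums on the positive boxes $[0,N]\times[0,N^2]\times[0,N^a]\times[0,N^b]$ for all $p>6$ and $0\le b\le a\le3$. The only exception is $(p,a,b)=(12,3,0)$, the critical cubic Vinogradov mean value. On the critical line $a+b=p/2-3$, away from this point, square-root cancellation holds with no $N^\eps$ loss for $10<p\le18$. It fails by exactly one logarithm for $p=10$, $b>0$. We also prove lossless local estimates in every degree $k\ge3$ for $p>k(k+1)/2+1$, again apart from the critical Vinogradov mean values. The proofs combine weighted decoupling, a superlevel set estimate for small caps, and a decomposition along rational arcs.
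\end{abstract}

\maketitle

\section{Introduction}

Write $\e(t)=\exp(2\pi it)$. Given integers $k\ge3$, $N\ge2$ and an interval $I\subset[1,N]$, consider the Weyl sum
\[
 S_{I,N}(x)=\sum_{n\in I\cap\Z}\e(x\cdot\Gamma(n/N)),\qquad
 \Gamma(t)=\Gamma_k(t)=(t,t^2,\ldots,t^k).
\]
It has period $N^j$ in $x_j$. By Vinogradov's mean value theorem \cite{Wooley,BDG}, the mean of $|S_{I,N}|^p$ over a full period is $O(N^\eps(N^{p/2}+N^{p-k(k+1)/2}))$. The first term expresses square-root cancellation, and the second comes from the peak at the origin. Means over smaller boxes occur in the Bombieri--Iwaniec method \cite{BI,Bourgain} and in small cap decoupling \cite{DGW}. The estimates obtained there also lose a factor $N^\eps$.

In this paper we find the true order of such local means. We begin with $k=4$, and put
\begin{align*}
 \Omega_N(a,b)&=[0,N]\times[0,N^2]\times[0,N^a]\times[0,N^b],\\
 \mathfrak I_p(U,V)&=\int_0^U\!\!\int_0^V(1+u+v)^{-(p-4)/3}\,dv\,du.
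\end{align*}

\begin{theorem}\label{thm:main}
Let $k=4$, $p>6$, $0\le b\le a\le3$ and $(p,a,b)\ne(12,3,0)$. For all $N\ge2$ and $I\subset[N/2,N]$,
\begin{equation}\label{eq:main}
 \int_{\Omega_N(a,b)}|S_{I,N}(x)|^p\,dx
 \lesssim_{p,a,b}N^{p/2+3+a+b}+N^p\,\mathfrak I_p(N^a,N^b).
\end{equation}
The reverse inequality holds if $I$ contains at least $N/4$ integers.
\end{theorem}

On the critical line $a+b=p/2-3$, for such $I$ and $(p,a,b)$, this gives
\begin{equation}\label{eq:critical}
 \int_{\Omega_N(a,b)}|S_{I,N}(x)|^p\,dx\asymp
 \begin{cases}
 N^p,&10<p\le18,\\
 N^{10}(1+b\log N),&p=10,\\
 N^{p+b(10-p)/3},&7<p<10.
 \end{cases}
\end{equation}

The upper bound $N^{p+\eps}$ on this line was proved by Bourgain \cite{Bourgain} for $(p,a,b)=(12,2,1)$ and by Demeter \cite{Demeter} for $p=12$, $3/2\le a\le2$, in both cases for more general curves. Glidewell \cite{Glidewell} proved it for $11\le p\le14$, $2\le a\le3$, $0<b\le1$. G.~Fang, S.~Fang, Guo and He \cite[Theorem~1.1]{FFGH} completed the range $11\le p\le12$ of Demeter's conjecture for these sums. They also obtained $N^{p+\eps}$ for $p=10$ and in part of the range $10<p<11$. Formula \eqref{eq:critical} removes the factor $N^\eps$ from their main theorem at every point but one, and enlarges its range to $10<p\le18$. It also shows that the loss in their tenth moment cannot be removed when $b>0$.

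At the remaining point $(12,3,0)$, the bound \eqref{eq:main} amounts to the bound $O(N^6)$ for the number of solutions of the cubic Vinogradov system in twelve variables. We have not been able to prove this.

For large $p$, positivity of the box is not needed, and the argument works in every degree.

\begin{theorem}\label{thm:degree}
Let $k\ge3$, $p>k(k+1)/2+1$ and $a_3\ge\cdots\ge a_k\ge0$. Suppose that there is no $d\le k$ for which
\begin{equation}\label{eq:excluded}
 p=d(d+1),\qquad a_j\ge j\quad(3\le j\le d),\qquad a_j=0\quad(d<j\le k).
\end{equation}
Let $\Omega=[0,N]\times[0,N^2]\times J_3\times\cdots\times J_k$, where $J_j$ is an interval of length $N^{a_j}$ containing $0$, and put $\sigma=3+\sum_{j=3}^k\min(a_j,j)$. For all $N\ge2$ and $I\subset[1,N]$,
\begin{equation}\label{eq:degree}
 \frac1{|\Omega|}\int_\Omega|S_{I,N}(x)|^p\,dx
 \lesssim_{k,p,a_3,\ldots,a_k}N^{p/2}+N^{p-\sigma}.
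\end{equation}
The reverse inequality holds if $I$ contains at least $N/4$ integers.
\end{theorem}

The cases \eqref{eq:excluded} are the critical Vinogradov mean values. The threshold for $p$ is sharp. Indeed, if $a_k>0$, the $J_j$ are symmetric and $2\sigma\le p\le k(k+1)/2+1$, then \eqref{eq:degree} fails because the singular integral of Tarry's problem diverges \cite[Theorem~1.3]{ACK}; compare \cite[Theorem~8.2]{Demeter}.

When only $x_k$ is restricted to less than a period, \eqref{eq:degree} is a lossless form of the conjecture of Demeter, Guth and Wang \cite{DGW}. With a factor $N^\eps$, that case is due to Guth and Maldague \cite{GM} and Maldague and Oh \cite{MO} for $k=3$, and to Jeong and Oh \cite{JO} for $k\ge4$. These papers and \cite{Glidewell} allow arbitrary bounded coefficients, whereas our theorems concern the unweighted sum.

\medskip

The proofs separate three ranges of values of $|S_{I,N}|$. Section~\ref{sec:small} treats values $\lambda N^{1/2}$ with $\lambda\le N^\delta$. There we decouple into only $\lambda^{O(1)}$ pieces, so that the loss is $\lambda^\eps$ and can be summed. Section~\ref{sec:level} proves a superlevel set estimate which saves a power of $N$ for values between $N^{1/2+\delta}$ and $N^{1-\delta}$. Larger values lie on major arcs. Section~\ref{sec:arcs} uses positivity of the box to isolate the term $N^p\mathfrak I_p$, as is needed for $p\le11$. Theorem~\ref{thm:degree} is proved in Section~\ref{sec:degree} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

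\medskip

\noindent{\bf Notations.}
We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when also $B\lesssim A$. Constants may depend on $k$, on the fixed exponents and on $\eps$, but a constant $C$ in an exponent never depends on $\eps$. We write $A\lessapprox B$ if $A\lesssim N^\eps B$ for every $\eps>0$. For a power of two $L$, $\mathcal P_L$ is the partition of $[0,1)$ into intervals of length $1/L$, and $t_\theta$ is the left endpoint of $\theta$. When a sum is split according to the interval containing $n/N$, the term $n=N$ goes with the last interval.

\section{Weighted decoupling and small values}\label{sec:small}

For a symmetric convex body $\Sigma\subset\R^n$, $n\le k$, put $|y|_\Sigma=\sup_{\xi\in\Sigma}y\cdot\xi$. A positive function $w$ is a \emph{$\Sigma$-weight} if
\[
 w(x+y)\lesssim w(x)(1+|y|_\Sigma)^{k+1}\qquad(x,y\in\R^n).
\]
Fix a function $\omega_\Sigma$ with
\[
 \int\omega_\Sigma=1,\qquad
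 \omega_\Sigma(x)\asymp|\Sigma|(1+|x|_\Sigma)^{-k-1},\qquad
 \supp\widehat{\omega_\Sigma}\subset\Sigma.
\]
For the unit ball, convolve $(1+|x|)^{-k-1}$ with a nonnegative Schwartz function of small Fourier support. The general case follows by John's theorem. If $g\ge0$ is bounded, continuous and nonzero, then $g*\omega_\Sigma$ is a $\Sigma$-weight. If $f$ is bounded and $\widehat f$ is supported in a translate of $C\Sigma$, then $|f|\lesssim|f|*\omega_\Sigma$.

For $\theta=[t,t+\delta)\subset[0,1)$, define lower triangular matrices
\[
 B_\theta=\Bigl(\tbinom ij t^{i-j}\delta^j\Bigr)_{0\le j\le i\le d},\qquad
 A_\theta=\Bigl(\tbinom ij t^{i-j}\delta^j\Bigr)_{1\le j\le i\le d},
\]
where $d$ is given by the context. Their row sums are at most $1$, and $\Gamma_d(t+\delta s)=\Gamma_d(t)+A_\theta\Gamma_d(s)$. If $\theta\subset\tau$ and $\theta'$ is the image of $\theta$ under the increasing affine map of $\tau$ onto $[0,1)$, then $B_\theta=B_\tau B_{\theta'}$ and $A_\theta=A_\tau A_{\theta'}$.

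We use decoupling in the following form. If $\supp\widehat{f_\theta}\subset\Gamma_m(t_\theta)+CA_\theta[-1,1]^m$ for $\theta\in\mathcal P_Q$, and $r\ge m(m+1)$, then
\begin{equation}\label{eq:BDG}
 \Bigl\|\sum_\theta f_\theta\Bigr\|_{L^r(\R^m)}
 \lesssim Q^\eps\Bigl(\sum_\theta\|f_\theta\|_{L^r(\R^m)}^s\Bigr)^{1/s},
 \qquad\frac1s=1-\frac{m(m+1)}{2r}.
\end{equation}
For $r=m(m+1)$ this is the theorem of Bourgain, Demeter and Guth \cite{BDG}, as formulated in \cite[Theorem~1.2 and \S3.3]{GLYZ}. For larger $r$, insert smooth Fourier projections and interpolate with the trivial case $(r,s)=(\infty,1)$.

The next lemma is a form of refined decoupling \cite{GIOW}. See \cite{GGGHMW} for the cone in $\R^3$ and \cite{CLPY} for a weighted version for curves. The reduction of a cone to a curve follows Pramanik and Seeger \cite{PS}. For $\infty\ge\rho_1\ge\cdots\ge\rho_d>0$, put
\begin{gather*}
 Z=\{0\}\times\prod_{i=1}^d[-\rho_i^{-1},\rho_i^{-1}],\qquad
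 \Sigma_\theta=B_\theta[-1,1]^{d+1}+Z,\\
 v_\rho(L)=\prod_{i=1}^d\min\bigl(L^i,\max(1,\rho_i)\bigr).
\end{gather*}
Coordinates in $\R^{d+1}$ are numbered from $0$. Note that $\Sigma_\theta\subset\Sigma_\tau$ when $\theta\subset\tau$.

\begin{lemma}\label{lem:weighted}
Let $d\ge2$ and $r=d(d+1)$. Let $\theta$ range over a subset of $\mathcal P_L$, and let the functions $f_\theta$ be integrable.
\begin{enumerate}
\item Suppose that $d<k$, $D\ge2$, $\supp\widehat{f_\theta}\subset D\Sigma_\theta\cap\{|\xi_0|\ge1/D\}$, and $w_\theta$ is a $\Sigma_\theta$-weight. Then
\begin{equation}\label{eq:weighted}
 \int\Bigl|\sum_\theta f_\theta\Bigr|^r\Bigl(\sum_\theta w_\theta\Bigr)^{1-r/2}
 \lesssim D^CL^\eps\frac{L^{r/2}}{v_\rho(L)}\sum_\theta\int|f_\theta|^rw_\theta^{1-r/2}.
\end{equation}
\item Suppose that $d\le k$, $\supp\widehat{f_\theta}\subset\Gamma_d(t_\theta)+CA_\theta[-1,1]^d$, and $w_\theta$ is an $A_\theta[-1,1]^d$-weight. Then \eqref{eq:weighted} holds on $\R^d$, with the factor in front of the sum replaced by $L^\eps$.
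\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1). Let $Q$ be a large power of two depending on $\eps$. A bounded number of losses of size $(DQ)^C$ is acceptable.

Split the $f_\theta$ smoothly according to ranges of $\xi_0$ of length $Q^{-d}/D$. Each piece is a convolution in $x_0$ with a Schwartz kernel of scale $DQ^d$. Since $|e_0|_{\Sigma_\theta}=1$, this costs $(DQ)^C$. Treat each range separately, dilate, and replace $\rho$ by $\rho/D^2$. We may then assume that
\[
 \supp\widehat{f_\theta}\subset B_\theta\bigl([1,1+Q^{-d}]\times[-D^2,D^2]^d\bigr)+Z.
\]
Next replace $w_\theta(x)$ by $\sup_yw_\theta(x+y)(1+Q^{-d}|y|_{\Sigma_\theta})^{-k-1}$. This changes it by a factor at most $(DQ)^C$.

For a dyadic interval $\tau$ containing some $\theta$, put
\[
 f_\tau=\sum_{\theta\subset\tau}f_\theta,\qquad
 w_\tau=\sum_{\theta\subset\tau}w_\theta,\qquad
 \mathcal E(\tau)=\int|f_\tau|^rw_\tau^{1-r/2}.
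\]
We have
\begin{equation}\label{eq:slow}
 w_\tau(x+y)\le w_\tau(x)(1+Q^{-d}|y|_{\Sigma_\tau})^{k+1}.
\end{equation}
If $|\tau|\ge D^2/L$, the identity $B_\theta=B_\tau B_{\theta'}$ also gives
\begin{equation}\label{eq:node}
 \supp\widehat{f_\tau}\subset B_\tau\bigl([1,1+Q^{-d}]\times[-C,C]^d\bigr)+Z.
\end{equation}

Let $l\ge1$ satisfy $Q^l\le L/D^2$. Let $m$ be the largest index with $\rho_m\ge Q^{ml}$, and put $m=0$ if there is none. For $|\tau|=Q^{1-l}$ we claim that
\begin{equation}\label{eq:step}
 \mathcal E(\tau)\le C_\eps Q^{\eps+r/2-m(m+1)/2}
 \sum_{\tau'\subset\tau,\ |\tau'|=Q^{-l}}\mathcal E(\tau'),
\end{equation}
with $C_\eps$ independent of $Q$. With $s$ as in \eqref{eq:BDG}, H\"older's inequality for sums of at most $Q$ terms gives
\begin{equation}\label{eq:holder}
 \Bigl(\sum_i\alpha_i^s\Bigr)^{r/s}\le
 Q^{r/2-m(m+1)/2}\Bigl(\sum_iw_i\Bigr)^{r/2-1}\sum_i\alpha_i^rw_i^{1-r/2}.
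\end{equation}
If $m=0$, then $s=1$, and we apply this pointwise.

If $m\ge1$, apply $B_\tau^{-1}$ in frequency space, so that $\tau$ becomes $[0,1)$. As $\rho$ is nonincreasing, coordinates $1,\ldots,m$ of points of $B_\tau^{-1}Z$ are $O(\rho_m^{-1}Q^{m(l-1)})=O(Q^{-m})$. Freeze all the new variables except $x_1,\ldots,x_m$. For $z\in\R^m$ let $\psi_z(x)=\psi((x-z)/Q^d)$, where $\psi$ is a nonzero Schwartz function with Fourier support in the unit ball. By \eqref{eq:node}, the functions $\psi_zf_{\tau'}$ satisfy the hypothesis of \eqref{eq:BDG}. Combining this with \eqref{eq:holder}, we get
\[
 w_\tau(z)^{1-r/2}\|\psi_zf_\tau\|_r^r
 \lesssim Q^{\eps+r/2-m(m+1)/2}\sum_{\tau'}w_{\tau'}(z)^{1-r/2}\|\psi_zf_{\tau'}\|_r^r.
\]
By \eqref{eq:slow}, each weight $w$ here satisfies
\[
 \int_{\R^m} w(z)^{1-r/2}|\psi_z(x)|^r\,dz\asymp Q^{dm}w(x)^{1-r/2},
\]
uniformly in $Q$. Integration in $z$ and in the frozen variables proves \eqref{eq:step}.

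Choose $Q$ with $C_\eps\le Q^\eps$ and iterate \eqref{eq:step} as long as $Q^l\le L/D^2$. Each remaining interval contains at most $QD^2$ intervals $\theta$, and we finish by the pointwise H\"older inequality. The index $i$ saves a factor $Q^i$ at every step with $Q^{il}\le\rho_i$. The total saving over $L^{r/2}$ is therefore at least $(DQ)^{-C}v_\rho(L)$. This proves (1).

For (2), no splitting is needed. Regularize the weights and run the same iteration in $\R^d$, rescaling by $\xi\mapsto A_\tau^{-1}(\xi-\Gamma_d(t_\tau))$ and taking $m=d$ at every step.
\end{proof}

\begin{lemma}\label{lem:small}
Let $3\le d\le k$ and $0<\eta\le1$. Let $\Omega=[0,N]\times[0,N^2]\times J_3\times\cdots\times J_k$, where the $J_j$ are intervals and $|J_j|\ge N^\eta$ for $j\le d$. For $1\le\lambda\le N^{\eta/(2k^3)}$ and $I\subset[1,N]$,
\[
 \bigl|\{x\in\Omega:|S_{I,N}(x)|>\lambda N^{1/2}\}\bigr|\lesssim\lambda^{-d(d+1)+\eps}|\Omega|.
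\]
\end{lemma}

\begin{proof}
Freeze $x_{d+1},\ldots,x_k$, and let $\Omega'\subset\R^d$ be the remaining box. Put $r=d(d+1)$, and let $L$ be the power of two with $\lambda^r/2<L\le\lambda^r$. All sides of $\Omega'$ are at least $L^d$. Write $S_{I,N}=\sum_{\theta\in\mathcal P_L}S_\theta$, omit empty sums, and put
\[
 w_\theta=|S_\theta|^2*\omega_{A_\theta[-1,1]^d},\qquad G=\sum_\theta w_\theta.
\]
Then $|S_\theta|^2\lesssim w_\theta$.

Expand $G$ as a sum over pairs $(n,n')$. The diagonal contributes a constant which is at most $N$. There are $O(N^2/L)$ other terms, each with a coefficient of modulus at most $1$. They are orthogonal in $(x_1,x_2)$, because $(n-n',n^2-n'^2)$ determines $(n,n')$ when $n\ne n'$. By Chebyshev's inequality,
\[
 |\Omega'\cap\{G>2N\}|\lesssim L^{-1}|\Omega'|\lesssim\lambda^{-r}|\Omega'|.
\]

Take a Schwartz function $\psi$ adapted to $\Omega'$, with $|\psi|\ge1$ on $\Omega'$ and Fourier support in $B(0,L^{-d})$. Lemma~\ref{lem:weighted}(2), applied to $\psi S_\theta$, gives
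\[
 N^{1-r/2}\int_{\Omega'\cap\{G\le2N\}}|S_{I,N}|^r
 \lesssim L^\eps\sum_\theta\int|\psi|^r|S_\theta|^2
 \lesssim L^\eps N|\Omega'|.
\]
The last step is Parseval's identity in $x_1$ on translates of $\Omega'$. Apply Chebyshev's inequality again and integrate in the frozen variables.
\end{proof}

\section{Superlevel sets and rescaling}\label{sec:level}

Put $p_k=k(k+1)/2+1$. Let $\infty=R_1\ge R_2\ge\cdots\ge R_k\ge1$, and define
\[
 \Pi_\tau=A_\tau[-1,1]^k+\prod_{j=1}^k[-R_j^{-1},R_j^{-1}],\qquad
 v(L)=\prod_{j=1}^k\min(L^j,R_j).
\]
We abbreviate $|y|_\tau=|y|_{\Pi_\tau}$ and $\omega_\tau=\omega_{\Pi_\tau}$. In this section $F=\sum_{\theta\in\mathcal P_K}F_\theta$, where the $F_\theta$ are Schwartz functions with
\begin{equation}\label{eq:class}
 \supp\widehat{F_\theta}\subset\Gamma(t_\theta)+C_0\Pi_\theta,\qquad
 \|F_\theta\|_\infty\le K^{-1/2},\qquad\|F_\theta\|_2^2\le X/K.
\end{equation}
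Constants may depend on $C_0$, but not on $K$, $X$ or the $R_j$. For dyadic $\tau$, the function $F_\tau=\sum_{\theta\subset\tau}F_\theta$ has Fourier support in $\Gamma(t_\tau)+(C_0+1)\Pi_\tau$.

\begin{proposition}\label{prop:level}
For $1\le\lambda\le K^{1/2}$,
\[
 \lambda^{p_k}|\{|F|>\lambda\}|\lesssim K^\eps\mathcal M(\lambda)X,\qquad
 \mathcal M(\lambda)=\max_{\lambda^2\le L\le K}\frac{L^{p_k/2}}{v(L)}.
\]
\end{proposition}

For the parabola, estimates of this kind are due to Fu, Guth and Maldague \cite{FGM}. Jeong and Oh \cite{JO} prove amplitude dependent wave envelope type estimates at the same exponent $p_k$. We use the high-low method of \cite{GMW}. As in \cite{GM,MO,Glidewell}, multilinear restriction is applied locally, and the high part of a square function is decoupled along a cone. We use a truncated square function in place of wave packet pruning, and Lemma~\ref{lem:weighted} in place of ordinary cone decoupling.

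We first record how \eqref{eq:class} rescales. Let $\tau\in\mathcal P_L$. Apply the frequency map $\xi\mapsto A_\tau^{-1}(\xi-\Gamma(t_\tau))$ to $L^{1/2}F_\tau$. Since the $R_j$ are nonincreasing, the thickening in the $j$th coordinate becomes $O(L^j/R_j)$. If $L^j>R_j$, multiply that coordinate by $R_j/L^j$, so that it is $O(1)$. The resulting function satisfies \eqref{eq:class} with a larger $C_0$ and with
\begin{equation}\label{eq:rescale}
 K'=K/L,\qquad R_j'=\max(1,R_j/L^j),\qquad v'(L')=v(LL')/v(L).
\end{equation}
The parameter $X$ and all measures are multiplied by the same Jacobian.

\begin{lemma}\label{lem:onestep}
Let $K$ be large in terms of $\eps$ and $C_0$, and let $\lambda\ge K^\eps$. Then
\begin{equation}\label{eq:onestep}
 \lambda^{p_k}|\{|F|>\lambda\}|\lesssim K^{C\eps}
 \sum_{\substack{K^{-\eps}\lambda^2\le L\le K\\L\ \mathrm{dyadic}}}
 \frac{L^{p_k-1}}{v(L)}\sum_{\tau\in\mathcal P_L}\|F_\tau\|_{p_k}^{p_k}.
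\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be a power of two in $[K^{\eps/4},K^{\eps/3}]$, and let $Q$ be a large power of two depending on $\eps$ and $k$. Following \cite{BG}, define the broad set
\[
 \mathrm{Br}=\bigl\{|F|>\lambda,\ \ |F_\gamma|\le\lambda/(4k)\text{ for all }\gamma\in\mathcal P_Q\bigr\}.
\]
In Steps 1--4 we prove
\begin{equation}\label{eq:broad}
 \lambda^{p_k}|\mathrm{Br}|\lesssim A^C
 \sum_{\substack{\lambda^2/A^2\le L\le K\\L\ \mathrm{dyadic}}}
 \frac{L^{p_k-1}}{v(L)}\sum_{\tau\in\mathcal P_L}\|F_\tau\|_{p_k}^{p_k},
\end{equation}
using only that $A$ is large, $\lambda\ge A^3$ and $Q\le K\le A^{4/\eps}$.

\smallskip
\emph{Step 1: truncated square functions.} Put
\[
 h=A^2/\lambda,\qquad\varphi(z)=\frac{hz^2}{h+z}\quad(z\ge0).
\]
Then $\frac12\min(z^2,hz)\le\varphi(z)\le\min(z^2,hz)$. The function $\varphi$ is increasing and convex. The function $y\mapsto\varphi(\sqrt y)$ is concave and vanishes at $0$, so it is subadditive.

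Let $L_j=\min(A^j,K)$ for $0\le j\le n$, where $n\lesssim1$ is the first index with $L_n=K$. For $\tau\in\mathcal P_{L_j}$, let $\tau_0\supset\cdots\supset\tau_j=\tau$ with $\tau_i\in\mathcal P_{L_i}$. Define
\[
 m_\tau=|F_\tau|*\omega_\tau,\qquad
 g_\tau=\varphi(|F_\tau|)*\omega_{\tau_0}*\cdots*\omega_{\tau_j},\qquad
 g_j=\sum_{\tau\in\mathcal P_{L_j}}g_\tau,
\]
omitting those $\tau$ with $F_\tau=0$. Both $m_\tau$ and $g_\tau$ are $\Pi_\tau$-weights, and $\supp\widehat{g_\tau}\subset\Pi_\tau$. Each $\omega_{\tau_i}$ has mass $\gtrsim1$ on $\{|y|_\tau\le1\}$. Together with Jensen's inequality, this gives
\begin{equation}\label{eq:dominate}
 |F_\tau|\lesssim m_\tau,\qquad
 \varphi(m_\tau)\le\varphi(|F_\tau|)*\omega_\tau\lesssim g_\tau.
\end{equation}

Let $*_1$ denote convolution in $x_1$. Fix a Schwartz function $\eta$ on $\R$ with $\widehat\eta=1$ on $[-1,1]$. Fix also $\zeta(y)\asymp(1+|y|)^{-2k-4}$ with integral $1$ and compact Fourier support. Let $\eta_j,\zeta_j$ be their $L^1$-normalized dilates to scale $L_{j+1}$. For $j<n$ we claim that
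\begin{equation}\label{eq:low}
 g_j\lesssim Ag_{j+1},\qquad|g_j*_1\eta_j|\lesssim g_{j+1}.
\end{equation}
Let $\tau'$ range over the intervals of $\mathcal P_{L_{j+1}}$ in $\tau$. By Cauchy--Schwarz, $|F_\tau|^2\lesssim A\sum m_{\tau'}^2$. In the expansion of $|F_\tau|^2*_1\zeta_j$, only pairs of intervals at distance $O(1/L_{j+1})$ survive. Since $|e_1|_{\tau'}=1/L_{j+1}$, it follows that
\[
 |F_\tau|^2*_1\zeta_j\lesssim\sum_{\tau'}|F_{\tau'}|^2*_1\zeta_j\lesssim\sum_{\tau'}m_{\tau'}^2.
\]
Concavity and subadditivity now give
\[
 \varphi(|F_\tau|)\lesssim A\sum_{\tau'}\varphi(m_{\tau'}),\qquad
 \varphi(|F_\tau|)*_1\zeta_j\lesssim\sum_{\tau'}\varphi(m_{\tau'}).
\]
Use $\varphi(m_{\tau'})\le\varphi(|F_{\tau'}|)*\omega_{\tau'}$, convolve with $\omega_{\tau_0}*\cdots*\omega_{\tau_j}$, and sum over $\tau$. As $|\eta_j|\lesssim\zeta_j$, we obtain \eqref{eq:low}.

\smallskip
\emph{Step 2: a stopping time.} Let $\Lambda$ be a large constant. We have $g_n\le1$ everywhere. Where $|F|>\lambda$, we have $g_0\gtrsim\varphi(\lambda)\ge A^2/2$, and so $g_0>\Lambda^n$. Hence $\mathrm{Br}$ is covered by the sets
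\[
 E_j=\{g_j>\Lambda^{n-j},\ g_{j+1}\le\Lambda^{n-j-1}\},\qquad0\le j<n.
\]
Fix $j$ and write $L=L_j$. Tile $\R^k$ by boxes $\Delta$ with sides $\ell_i=\min(L,R_i)$, and let $Y$ be the union of the boxes that meet $E_j$. Both $g_j$ and $g_{j+1}$ vary by at most a constant factor on each box, and this factor is independent of $\Lambda$. For $\Lambda$ large enough, \eqref{eq:low} therefore gives
\begin{equation}\label{eq:high}
 1\lesssim g_j\lesssim A,\qquad|g_j-g_j*_1\eta_j|\ge g_j/2\qquad\text{on }Y.
\end{equation}

\smallskip
\emph{Step 3: the estimate on one box.} Let $\Delta\subset Y$ meet $\mathrm{Br}$, and fix $z\in\Delta$. Call $\tau\in\mathcal P_L$ large if $m_\tau(z)>h$, and small otherwise. By \eqref{eq:dominate} and \eqref{eq:high},
\[
 \sum_{\tau\ \mathrm{large}}\sup_\Delta|F_\tau|\lesssim\frac Ah=\frac\lambda A,\qquad
 \sum_{\tau\ \mathrm{small}}m_\tau(z)^2\lesssim A.
\]
Thus the large intervals contribute at most $\lambda/(4Q)$ on $\Delta$. By Cauchy--Schwarz, $\lambda^2\lesssim LA$. In particular $L\ge\lambda^2/A^2\ge Q$.

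At a point of $\mathrm{Br}\cap\Delta$, at least $2k$ intervals $\gamma\in\mathcal P_Q$ satisfy $|F_\gamma|>\lambda/(2Q)$. Choose $k$ of them, $\gamma_1,\ldots,\gamma_k$, no two adjacent. There are $O(1)$ possible choices. Let $F^{(i)}$ be the sum of the $F_\tau$ over small $\tau\subset\gamma_i$. Then $|F^{(i)}|\ge\lambda/(4Q)$ at this point.

The map $(t_1,\ldots,t_k)\mapsto\sum_i\Gamma(t_i)$ is bi-Lipschitz on $\gamma_1\times\cdots\times\gamma_k$. Indeed, its increments are given by a matrix whose $i$th column is an average of $\Gamma'$ over part of $\gamma_i$. The determinant of this matrix is an average of Vandermonde determinants of one sign and of size $\gtrsim1$.

Let $\psi$ be a Schwartz function adapted to $\Delta$, with $|\psi|\ge1$ on $\Delta$ and Fourier support in the dual box. Expand $\psi\prod_iF^{(i)}$ by choosing one small interval $\tau^{(i)}$ in each $\gamma_i$. The corresponding term has Fourier support in $\sum_i\Gamma(t_{\tau^{(i)}})+C\prod_i[-\ell_i^{-1},\ell_i^{-1}]$. These sets have overlap $O(\prod_iL/\ell_i)$. By Plancherel's theorem and the bound $|F_\tau(x)|\lesssim m_\tau(z)(1+|x-z|_\tau)^{k+1}$,
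\[
 \int_\Delta\prod_{i=1}^k|F^{(i)}|^2\lesssim A^k|\Delta|\prod_{i=1}^k\frac L{\ell_i}.
\]
Summing over $\Delta$, we obtain
\begin{equation}\label{eq:local}
 \lambda^{2k}|\mathrm{Br}\cap E_j|\lesssim A^k|Y|\prod_{i=1}^k\max(1,L/R_i).
\end{equation}

\smallskip
\emph{Step 4: the measure of $Y$.} Put $f_\tau=g_\tau-g_\tau*_1\eta_j$. Then $|f_\tau|\lesssim A^{k+1}g_\tau$, and $\widehat{f_\tau}$ is supported in $\Pi_\tau\cap\{|\xi_1|\ge1/(AL)\}$. Since $\frac1i\binom il=\frac1l\binom{i-1}{l-1}$, the map
\[
 \xi\mapsto L(\xi_1,\xi_2/2,\ldots,\xi_k/k)
\]
sends $\Pi_\tau$ into $\Sigma_\tau$, with $d=k-1$ and $\rho_i=R_{i+1}/L$. Apply Lemma~\ref{lem:weighted}(1) with $D=A$, $w_\tau=g_\tau$ and $r=k(k-1)$. By \eqref{eq:high} and Young's inequality,
\[
 |Y|\lesssim\int\Bigl|\sum_\tau f_\tau\Bigr|^rg_j^{1-r/2}
 \lesssim A^C\frac{L^{r/2}}{v_\rho(L)}\sum_\tau\int\varphi(|F_\tau|)^{r/2+1}.
\]
We have $r/2+1=p_k-k\ge k$, and hence
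\[
 \varphi(z)^{r/2+1}\le z^{2k}(hz)^{p_k-2k}\le A^C\lambda^{2k-p_k}z^{p_k}.
\]
A comparison of the factors, one at a time, shows that
\[
 \frac1{v_\rho(L)}\prod_{i=1}^k\max(1,L/R_i)=\frac{L^k}{v(L)}.
\]
Insert these facts in \eqref{eq:local} and sum over $j$. This proves \eqref{eq:broad}.

\smallskip
\emph{Step 5: the remaining points.} If $|F(x)|>\lambda$, take the largest $i$ with $Q^i\le K$ for which some $\gamma\in\mathcal P_{Q^i}$ satisfies $|F_\gamma(x)|>(4k)^{-i}\lambda$. After the rescaling \eqref{eq:rescale}, this level becomes
\[
 \lambda'=Q^{i/2}(4k)^{-i}\lambda\ge\lambda.
\]
It follows that $K'\ge\lambda'^2\ge Q$. By the maximality of $i$, the point $x$ corresponds to a broad point of the rescaled function.

Apply \eqref{eq:broad} to that function, with the same $A$, and put $L=Q^iL'$. Since $v(Q^i)\le Q^{i(p_k-1)}$, we have $L'^{p_k-1}/v'(L')\le L^{p_k-1}/v(L)$. Also $(4k)^{ip_k}\le K^\eps$ if $Q$ is large enough. Summation over $\gamma$ and $i$ gives \eqref{eq:onestep}.
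\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:level}]
Orthogonality in $x_1$ gives $\|F\|_2^2\lesssim X$. Let $\beta$ be the infimum of the exponents $\beta'\ge0$ such that
\[
 \|F\|_{p_k}^{p_k}\lesssim_{\beta',C_0}K^{\beta'}\mathcal M(1)X
\]
for all choices of the parameters and all $F$ satisfying \eqref{eq:class}. It is finite because $|F|\le K^{1/2}$ and $\mathcal M(1)\ge1$. By \eqref{eq:rescale},
\[
 \frac{L^{p_k-1}}{v(L)}\sum_{\tau\in\mathcal P_L}\|F_\tau\|_{p_k}^{p_k}
 \lesssim(K/L)^{\beta+\eps}\mathcal M(L^{1/2})X.
\]
Changing $L$ by a factor at most $K^\eps$ changes $L^{p_k/2}/v(L)$ by a factor at most $K^{C\eps}$. Lemma~\ref{lem:onestep} therefore gives
\begin{equation}\label{eq:bootstrap}
 \lambda^{p_k}|\{|F|>\lambda\}|\lesssim K^{C\eps}(K/\lambda^2)^\beta\mathcal M(\lambda)X
\end{equation}
for $\lambda\ge K^\eps$. For $1\le\lambda<K^\eps$, and for bounded $K$, the same bound follows from the $L^2$ estimate.

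Let $0<\delta<1/2$. Use the $L^2$ estimate where $|F|\le K^\delta$, and sum \eqref{eq:bootstrap} over dyadic levels elsewhere. This yields $\beta\le\max(\delta p_k,(1-2\delta)\beta)$. Taking $\delta$ small shows that $\beta=0$, and \eqref{eq:bootstrap} becomes the required estimate.
\end{proof}

\section{Rational arcs and near terms}\label{sec:arcs}

In this section $k=4$, $I\subset[N/2,N]$ and $4\le T\le N^3$. Put
\[
 M=NT^{-1/3},\qquad f(n)=x\cdot\Gamma(n/N).
\]
If $x_3,x_4\ge0$ and $T\le1+x_3+x_4<2T$, then
\begin{equation}\label{eq:third}
 f'''\asymp M^{-3}\quad\text{on }[N/2,N].
\end{equation}
This remains true when $x_3$ is changed by at most $T/4$. As in \cite{BI}, we classify $n$ by the rational approximations to $f''(n)/2$. The separation of near terms from a remainder is modelled on \cite{FFGH}, although the decomposition is different.

For $H=1,2,4,\ldots$, put
\[
 \mathfrak M_H=\bigcup_{1\le q\le M/H}\ \bigcup_{(c,q)=1}
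 \Bigl\{\alpha\in\R:|q\alpha-c|\le\frac1{MH}\Bigr\},\qquad
 \mathfrak E_H=\mathfrak M_H\setminus\mathfrak M_{2H}.
\]
By Dirichlet's theorem, the sets $\mathfrak E_H$ with $H\le M$ partition $\R$. Each has measure $O(H^{-2})$ modulo $1$. Fix a Schwartz function $\kappa$ with $\int\kappa=1$ and $\supp\widehat\kappa\subset[-1,1]$, and let
\[
 \chi_H(\alpha)=\int\mathbf 1_{\mathfrak E_H}(\alpha-y/M^2)\kappa(y)\,dy.
\]
This is a trigonometric polynomial of degree at most $M^2$. Moreover $\sum_H\chi_H=1$ and $\int_0^1|\chi_H|^2\lesssim H^{-2}$. Define
\[
 S_H=\sum_{n\in I}\chi_H(f''(n)/2)\,\e(f(n)),\qquad
 S_{\mathrm{near}}=\sum_{H\ge N/M}S_H,\qquad
 \mathcal R=\sum_{H<N/M}S_H,
\]
so that $S_{I,N}=S_{\mathrm{near}}+\mathcal R$.

\begin{lemma}\label{lem:pointwise}
Assume \eqref{eq:third}. If $H\le M$ and $J\subset I$ is an interval of length at most $MH$, then
\[
 \Bigl|\sum_{n\in J}\chi_H(f''(n)/2)\,\e(f(n))\Bigr|\lesssim(MH)^{1/2}\log(2M/H).
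\]
\end{lemma}

\begin{proof}
Fix $y$, and put $Y=1+|y|$ and $\alpha(t)=f''(t)/2-y/M^2$. By the decay of $\kappa$, it suffices to prove the bound, with an extra factor $Y^{3/2}$, for the sum of $\e(f(n))$ over $n\in J$ with $\alpha(n)\in\mathfrak E_H$.

On $J$ the function $\alpha$ is monotone and varies by $O(H/M^2)$. If the arcs of $\mathfrak M_H$ at $c/q$ and $c'/q'$ both meet $\alpha(J)$, then
\[
 |cq'-c'q|\lesssim\frac{qq'H}{M^2}+\frac{q+q'}{MH}\lesssim1.
\]
A vector is determined by its determinants with two independent vectors, so only $O(1)$ arcs meet $\alpha(J)$. We may therefore restrict to one interval $J'\subset J$ on which $\alpha$ lies outside $\mathfrak M_{2H}$ and in a single arc of $\mathfrak M_H$, say at $c/q$.

Let $g(t)=f(t)-ct^2/q$. On $J'$ we have $|g''|\lesssim Y/(qMH)$, so $g'$ varies by $O(Y/q)$. If $4qHY<M$, then $\alpha\notin\mathfrak M_{2H}$ forces $|\alpha-c/q|>1/(2qMH)$, and hence $|g''|\ge1/(2qMH)$. In this case apply the second derivative test for integrals. Otherwise apply the third derivative test, which gives $O(M)$. In both cases, for every subinterval $J''\subset J'$ and every real $\xi$,
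\begin{equation}\label{eq:integral}
 \Bigl|\int_{J''}\e(g(t)-\xi t)\,dt\Bigr|\lesssim(YqMH)^{1/2}.
\end{equation}

Split $J'$ into $O(Y)$ intervals $J''$, on each of which $g'$ is monotone and stays within $1/(4q)$ of some number $\xi_0$. We have
\[
 \sum_{n\in J''}\e(f(n))=\frac1q\sum_{m\bmod q}G_q(m,c)\sum_{n\in J''}\e(g(n)-mn/q),
\]
where $G_q(m,c)=\sum_{l\bmod q}\e((cl^2+ml)/q)$ has modulus at most $\sqrt{2q}$. Choose the representatives $m$ so that $|m/q-\xi_0|\le1/2$. If $|m-q\xi_0|\ge1$, the inner sum is $O(q/|m-q\xi_0|)$ by the Kusmin--Landau inequality \cite[Theorem~2.1]{GK}. For the other two or fewer $m$, the derivative of the phase is monotone and at most $3/4$ in modulus. The inner sum then differs from the corresponding integral by $O(1)$ \cite[Lemma~4.8]{Titchmarsh}. By \eqref{eq:integral}, the sum over $J''$ is
\[
 O\bigl((YMH)^{1/2}+q^{1/2}\log(2q)\bigr).
\]
Since $q\le M/H$, the lemma follows.
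\end{proof}

\begin{lemma}\label{lem:near}
Let $x_4\ge0$ and $J_T=\{x_3\ge0:T\le1+x_3+x_4<2T\}$.
\begin{enumerate}
\item For $p>6$ and $x_3\in J_T$,
\[
 \int_{[0,N]\times[0,N^2]}|S_{\mathrm{near}}|^p\,dx_1\,dx_2\lesssim N^pT^{-(p-4)/3}.
\]
\item We have
\[
 \int_{[0,N]\times[0,N^2]\times J_T}|\mathcal R|^{12}\,dx_1\,dx_2\,dx_3\lessapprox N^9T.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The quantity $f''(n)/2-x_2/N^2$ does not depend on $(x_1,x_2)$. By Parseval's identity in $x_1$, the mean of $|S_H|^2$ over $(x_1,x_2)$ is $O(NH^{-2})$. When $H\ge N/M$, Lemma~\ref{lem:pointwise} applies with $J=I$. The mean of $|S_H|^p$ is then at most a constant times
\[
 (MH)^{p/2-1}NH^{-2}\log^p(2M/H)=NM^{p-4}(H/M)^{p/2-3}\log^p(2M/H).
\]
Since $p>6$, the $p$th roots can be summed over dyadic $H\le M$. Finally, $N^3\cdot NM^{p-4}=N^pT^{-(p-4)/3}$.

(2) Fix $H<N/M$. Let $K$ be the largest power of two not exceeding $\max(1,N^{1-\eps}/(MH))$, and write $S_H=\sum_{\theta\in\mathcal P_K}S_{H,\theta}$. Within distance $T/4$ of $J_T$ in the variable $x_3$, Lemma~\ref{lem:pointwise} gives
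\begin{equation}\label{eq:cap}
 |S_{H,\theta}|\lesssim N^\eps(N/K)^{1/2}.
\end{equation}
Elsewhere $|S_{H,\theta}|\lesssim N$. If $K=1$, then \eqref{eq:cap} suffices.

Otherwise $K\le N^{-\eps}T^{1/3}$. The frequencies of $S_{H,\theta}$ in $(x_1,x_2,x_3)$ are
\[
 \Gamma_3(n/N)+\frac l{2N^2}\Gamma_3''(n/N),\qquad n/N\in\theta,\quad|l|\le M^2.
\]
As $M/N\le1/K$, they lie in $\Gamma_3(t_\theta)+CA_\theta[-1,1]^3$. Cover $[0,N^3]^2\times J_T$ by $O(N^\eps)$ boxes $\Delta$ with sides $N^3,N^3,N^{-\eps}T$, each meeting this set. All these sides are at least $K^3$. Let $\psi$ be a Schwartz function adapted to $\Delta$, with $|\psi|\ge1$ on $\Delta$ and Fourier support in the dual box. Apply \eqref{eq:BDG} with $m=3$ and $r=12$ to the functions $\psi S_{H,\theta}$. The region where \eqref{eq:cap} is unavailable is negligible by the rapid decay of $\psi$. Hence $\int_\Delta|S_H|^{12}\lesssim N^{6+C\eps}|\Delta|$. Sum over $\Delta$ and $H$, and use periodicity in $x_1$ and $x_2$.
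\end{proof}

\section{Proof of Theorem~\ref{thm:degree}}\label{sec:degree}

We use three classical facts. Write $W(\alpha)=\sum_{n=1}^N\e(\alpha_1n+\cdots+\alpha_kn^k)$.
\begin{enumerate}[label=(\roman*)]
\item For each $\kappa>0$ there is $\delta>0$ with the following property. If $N$ is large and $|W(\alpha)|\ge N^{1-\delta}$, then there are integers $1\le q\le N^\kappa$ and $c_j$ with $(q,c_1,\ldots,c_k)=1$ and $|q\alpha_j-c_j|\le N^{\kappa-j}$ for all $j$ \cite[Theorem~5.1]{Baker}.
\item For such $\alpha$, with $y_j=N^j(\alpha_j-c_j/q)$,
\[
 W(\alpha)=\frac NqG(q,c)\,\mathcal I(y)+O(N^\kappa),\qquad
 \mathcal I(y)=\int_0^1\e(y\cdot\Gamma(t))\,dt,
\]
where $G(q,c)=\sum_{l\bmod q}\e((c_1l+\cdots+c_kl^k)/q)$. If $c_j=0$ for $j>d$, then $|G(q,c)|\lesssim q^{1-1/d+\eps}$ \cite[Theorems~7.1 and~7.2]{Vaughan}.
\item $\mathcal I\in L^p(\R^k)$ for $p>p_k$ (\cite[Theorem~1.3]{ACK}; this is also contained in \cite{Drury}).
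\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Suppose first that $I$ contains at least $N/4$ integers. The lower bound $N^{p/2}$ follows from Parseval's identity in $x_1$ and H\"older's inequality. The lower bound $N^{p-\sigma}$ comes from a small fixed neighbourhood of the period lattice, where $|S_{I,N}|\gtrsim N$.

For the upper bound we may take $N$ large. As in \cite{FFGH}, the $L^p$ boundedness of the Riesz projection in $x_1$ lets us enlarge the interval, so it suffices to treat $S=S_{[1,N],N}$. Let $\delta>0$ be small. All contributions below are normalized by $|\Omega|$.

\smallskip
\emph{Case 1: $|S|\le N^{1/2+\delta}$.} If $p>2\sigma$, this set contributes at most $N^{p/2+p\delta}\le N^{p-\sigma}$. If $p\le2\sigma$, then $a_3>0$. Let $d$ be the largest index with $a_d>0$. We have $p\le2\sigma\le d(d+1)$, and equality throughout would give \eqref{eq:excluded}. Thus $p<d(d+1)$. By Lemma~\ref{lem:small}, the contribution is at most a constant times
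\[
 N^{p/2}\Bigl(1+\int_1^\infty\lambda^{p-1-d(d+1)+\eps}\,d\lambda\Bigr)\lesssim N^{p/2}.
\]

\smallskip
\emph{Case 2: $N^{1/2+\delta}<|S|\le N^{1-\delta}$.} By periodicity, replace the first two sides of $\Omega$ by $[0,N^k]$. Let $\psi$ be a Schwartz function adapted to the new box, with $|\psi|\le1$, with $|\psi|\gtrsim1$ on the box, and with Fourier support in the dual box. Let $K$ be the power of two in $(N,2N]$. Each $\theta\in\mathcal P_K$ contains at most one point $n/N$. Hence $F=K^{-1/2}\psi S$ satisfies \eqref{eq:class} with $R_1=R_2=\infty$, with $R_j=N^{a_j}$ for $j\ge3$, and with $X$ comparable to the volume of the new box.

Proposition~\ref{prop:level} gives, for $N^\delta\le\lambda\le N^{1/2}$,
\begin{equation}\label{eq:middle}
 \lambda^p\frac{|\Omega\cap\{|S|>\lambda N^{1/2}\}|}{|\Omega|}
 \lessapprox\max_{\lambda^2\le N^t\le N}\Bigl(\frac{\lambda^2}{N^t}\Bigr)^{(p-p_k)/2}N^{\Phi(t)},
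\end{equation}
where
\[
 \Phi(t)=\frac{pt}2-3t-\sum_{j=3}^k\min(jt,a_j).
\]
The function $\Phi$ is convex, with $\Phi(0)=0$ and $\Phi(1)=p/2-\sigma$. If it were constant on $[0,1]$, each $\min(jt,a_j)$ would be linear there, and \eqref{eq:excluded} would hold. Therefore
\[
 \Phi(t)<\Phi^*:=\max(0,p/2-\sigma)\qquad(0<t<1).
\]
Let $\lambda\le N^{1/2-\delta}$. For $t\ge1-\delta$, the first factor on the right of \eqref{eq:middle} is at most $N^{-\delta(p-p_k)/2}$. For $2\delta\le t\le1-\delta$, the difference $\Phi^*-\Phi(t)$ has a positive lower bound. So the maximum in \eqref{eq:middle} is at most $N^{\Phi^*-c}$ for some $c>0$. This saving absorbs both $N^\eps$ and the sum over dyadic $\lambda$. The contribution is $O(N^{p/2+\Phi^*})$, as required.

\smallskip
\emph{Case 3: $|S|>N^{1-\delta}$.} If $p<2\sigma$, then $\Phi<0$ on $[2\delta,1]$, and \eqref{eq:middle} covers this range too.

Suppose that $p\ge2\sigma$. Now let $d$ be the largest index with $a_d\ge d$, and put $d=2$ if there is none. Then $p\ge2\sigma\ge d(d+1)$, and $p>d(d+1)$ because \eqref{eq:excluded} fails. With $\alpha_j=x_j/N^j$, periodicity bounds the contribution by a constant times
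\[
 N^{k(k+1)/2-\sigma}\int_{\mathcal D\cap\{|W|>N^{1-\delta}\}}|W(\alpha)|^p\,d\alpha,\qquad
 \mathcal D=[0,1]^d\times\prod_{j>d}[-N^{a_j-j},N^{a_j-j}].
\]
Fix $0<\kappa<1/2$ with $\kappa<j-a_j$ for all $j>d$. We may assume that $\delta$ is small enough for (i). Then $c_j=0$ for $j>d$, so each $q$ occurs with $O(q^d)$ vectors $c$. The arcs in (i) have total measure $O(N^{(k+1)\kappa-k(k+1)/2})$. By (ii) and (iii), the contribution is at most a constant times
\[
 N^{p-\sigma}\|\mathcal I\|_p^p\sum_{q\ge1}q^{d-p/d+\eps}+N^{(p+k+1)\kappa-\sigma}\lesssim N^{p-\sigma}.
\]
The series converges because $p>d(d+1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of the upper bound]
Write $\Omega=\Omega_N(a,b)$ and $S=S_{I,N}$, and note that $\mathfrak I_p(N^a,N^b)\gtrsim1$. For $p>11$, the bound follows from Theorem~\ref{thm:degree} with $k=4$. If $a=3$ and $p\le11$, apply that theorem with exponent $23/2$ and then use H\"older's inequality.

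It remains to treat $6<p\le11$ and $a<3$, with $N$ large. Let $\delta>0$ be small. If $p>6+2a+2b$, the set where $|S|\le N^{1/2+\delta}$ contributes at most $N^{p/2+p\delta}|\Omega|\le N^p$. Otherwise $a>0$, and Lemma~\ref{lem:small} with $d=3$ shows that this set contributes $O(N^{p/2}|\Omega|)$.

The region $1+x_3+x_4<4$ contributes $O(N^p)$. This follows, for fixed $x_3$ and $x_4$, from Bourgain's estimate \cite{Bourgain93}
\[
 \Bigl\|\sum_{n\le N}c_n\e(n\alpha_1+n^2\alpha_2)\Bigr\|_{L^p([0,1]^2)}
 \lesssim N^{1/2-3/p}\|c\|_{\ell^2}\qquad(p>6).
\]
The rest of $\Omega$ is the union of the sets $\Omega_T=\Omega\cap\{T\le1+x_3+x_4<2T\}$, with $T$ dyadic and $4\le T\le3N^a\le N^3$. On $\Omega_T$ use the decomposition of Section~\ref{sec:arcs}. At each point, $|S|\le2|S_{\mathrm{near}}|$ or $|S|\le2|\mathcal R|$. Hence
\[
 \int_{\Omega_T\cap\{|S|>N^{1/2+\delta}\}}|S|^p
 \lesssim\int_{\Omega_T}|S_{\mathrm{near}}|^p+N^{(1/2+\delta)(p-12)}\int_{\Omega_T}|\mathcal R|^{12}.
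\]
By Lemma~\ref{lem:near}(1), the first terms sum to $O(N^p\mathfrak I_p(N^a,N^b))$. By Lemma~\ref{lem:near}(2), the second terms sum to $O(N^{p/2-\delta+\eps}|\Omega|)$. Taking $\eps<\delta$ proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of the lower bound]
Fix $x_3,x_4\ge0$, put $T=1+x_3+x_4$, and let $\mathbb E$ denote the mean over $(x_1,x_2)\in[0,N]\times[0,N^2]$. It suffices to show that
\begin{equation}\label{eq:lower}
 \mathbb E|S|^p\gtrsim N^{p/2}+N^{p-3}T^{-(p-4)/3}.
\end{equation}
The first term comes from Parseval's identity and H\"older's inequality. For the second, let $M=\lfloor cNT^{-1/3}\rfloor$ with $c>0$ small. If $M=0$, the second term is $O(N)$, and there is nothing more to prove.

Otherwise $I$ contains $\gtrsim N/M$ disjoint blocks $J$ of $M$ consecutive integers. Let $f(n)=x\cdot\Gamma(n/N)$. On a block starting at $n_0$,
\[
 f(n_0+m)=f(n_0)+f'(n_0)m+\tfrac12f''(n_0)m^2+O(c^3).
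\]
As $(x_1,x_2)$ varies, the pair $(f'(n_0),f''(n_0)/2)$ is uniformly distributed modulo $\Z^2$. It follows that $|S_{J,N}|\ge M/2$ on a proportion $\gtrsim M^{-3}$ of the pairs $(x_1,x_2)$.

Rubio de Francia's inequality \cite{RdF} states that, for $2\le p<\infty$, the square function of any family of disjoint frequency intervals is bounded on $L^p$. Applied in $x_1$, it gives
\[
 \mathbb E|S|^p\gtrsim\mathbb E\Bigl(\sum_J|S_{J,N}|^2\Bigr)^{p/2}
 \ge\sum_J\mathbb E|S_{J,N}|^p\gtrsim NM^{p-4}.
\]
This proves \eqref{eq:lower}. Integration in $x_3$ and $x_4$ completes the proof.
\end{proof}

\end{document}
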